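\documentclass[abstract=true,numbers=noendperiod]{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{The Wilson Spool on Flat-Space Cosmologies at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In three-dimensional gravity with vanishing cosmological constant, the Wilson spool expresses the one-loop partition function of a massive field through the holonomy of a flat-space cosmology. This paper computes its first quantum-gravitational correction for minimally coupled fields of helicity $0$, $\frac12$ and $1$, at any mass and temperature and for almost every rotation angle. The correction is an absolutely convergent sum of explicit one-dimensional integrals, one for each pair of winding numbers. It has the form of a Wilson network whose vertex is the tree-level scattering amplitude. For scalar fields the result disproves the conjectured off-shell validity of the flat-space spool: no function of finitely many holonomies reproduces the gravitational fluctuations of the matter determinant.
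\end{abstract}

\tableofcontents

\section{Introduction}
Three dimensions offer one of the few settings in which statements about quantum gravity can be checked by direct calculation. Einstein gravity has no propagating modes there and can be recast as a Chern-Simons theory \cite{AT,Witten}. This is particularly welcome at vanishing cosmological constant, where little is known about the holographic dual and most data have to come from the bulk.

Matter spoils the topological character of the theory, and the \emph{Wilson spool} was devised to restore it \cite{CCFZ1,CCFZ2,BCF}. One integrates out a massive field in the background of the gravitational connection $A$ and writes the logarithm of its partition function $Z_{\rm M}[A]$ as a sum $\W[A]$ of Wilson loops of all winding numbers. For classical backgrounds this is well established, including all smooth, cusp-free hyperbolic quotients \cite{BFK1}. The further-reaching proposal is that
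\begin{align}\label{eq:conj}
 \ln Z_{\rm M}[A]=\W[A]
\end{align}
continues to hold off shell, at least inside gravitational expectation values $\br{\cdots}_{\rm grav}$.

Pannier \cite{Pannier} constructed the spool for vanishing cosmological constant and recovered from it the one-loop partition function \cite{CGOR} of a massive, spinning field on a flat-space cosmology. That work conjectures \eqref{eq:conj} for off-shell geometries and leaves the corrections in Newton's constant $G$ as an open problem. Such corrections have since been addressed on curved backgrounds. For a scalar in thermal AdS$_3$ an all-orders formula was conjectured in \cite{BFK2}. On the sphere, the two-loop free energy of a scalar was computed in \cite{BCFKL}, together with its counterpart in infinite flat space; the comparison with the spool there involves a choice of renormalisation scheme. I am not aware of any calculation beyond one loop on a flat background with non-trivial holonomy.

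The present paper carries out that calculation and has two results. The first is the term of order $G$ in the partition function, equation \eqref{eq:main}, for a real scalar, a Majorana fermion and a self-dual vector. It is finite and free of scheme dependence once expressed through the physical mass, and it yields both the mean and the variance of $\ln Z_{\rm M}$. The second is that \eqref{eq:conj} fails at this order for scalar fields, even inside expectation values and even if $\W$ is replaced by an arbitrary function of finitely many holonomies.

Several ingredients are borrowed. The constraints are solved in a gauge that has been used for point particles \cite{CMS}. The expansion in windings at imaginary angular velocity is familiar from free fields \cite{CGOR,BBP}. Expressing a partition function through scattering data goes back to \cite{DMB}, and two-loop partition functions in thermal AdS were related to two-particle energies in \cite{KMS}. What makes the problem solvable here is that the holonomy rotates momenta while preserving energies. It therefore selects an on-shell amplitude away from the forward direction, in which graviton exchange is singular.

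Section \ref{sec:found} collects the background, the one-loop spool and the gravitational interaction of the fields. Section \ref{sec:two} derives the correction, checks it against conical scattering and applies it to \eqref{eq:conj}. Section \ref{sec:disc} discusses the scope of the results, and the appendix contains the spinor algebra.

\section{Matter Fields and Their Gravitational Interaction}\label{sec:found}
The metric is mostly plus, boldface denotes spatial vectors, and $\kappa=8\pi G$.

\subsection{The Background and the One-Loop Spool}
\minisec{Holonomy}
A Euclidean flat-space cosmology \cite{CC,BDGS} is the quotient of $\mathbb R^3$ by a screw motion: a translation by $\beta>0$ combined with a rotation $R$ by an angle $\theta$ about the same axis. In the notation of \cite{Pannier}, $\beta=2\pi|\lambda|$ and $\theta$ is the Wick-rotated boost parameter. Taking Euclidean time along the axis, the holonomy acts on free particles as
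\begin{align}
 \gamma=\ee^{-\beta H_0+\ii\theta J}\,.
\end{align}
I abbreviate
\begin{align}
 S_k=\sin\frac{k\theta}{2}\,, && C_k=\cos\frac{k\theta}{2}\,, && a_k=\frac{C_k}{S_k}\,.
\end{align}
Throughout I assume $|S_k|\ge c\,k^{-\nu}$ for some $c,\nu>0$ and all $k\ge1$. This holds for almost every $\theta$. Some such condition is needed already at one loop.

\minisec{Fields and Characters}
The matter field has mass $m>0$ and helicity $h$. It is a real scalar $\phi$ for $h=0$, a Majorana spinor $\Psi=\sigma_1\Psi^*$ for $h=\frac12$, and for $h=1$ the self-dual vector \cite{TPN} with Lagrangian $\frac1{2m}\epsilon^{\mu\nu\rho}B_\mu\partial_\nu B_\rho-\frac12\sqrt{-g}\,B^2$. All are minimally coupled, without torsion. Negative helicities follow from $\theta\to-\theta$.

The partition function is defined by the Fock-space supertrace
\begin{align}\label{eq:Z}
 Z=\operatorname{Str}\Big(\ee^{-\varepsilon\sum\mathbf X^2}\,\ee^{-\beta H+\ii\theta J}\Big)\,.
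\end{align}
Here $H$ is the full Hamiltonian, $\mathbf X=\ii\partial_{\mathbf p}$ is the one-particle position operator, and the sum runs over all particles. The other spin structure is reached by $\theta\to\theta+2\pi$. The regulator turns $\gamma$ into the trace-class operator $\gamma_\varepsilon=\ee^{-\varepsilon\mathbf X^2}\gamma$, and the limit $\varepsilon\to0$ is always taken at fixed winding numbers. In momentum space the regulator only smears delta functions into Gaussians, so that
\begin{align}
 \tr\gamma^k=\int\!\dd^2p\;\delta^2\big(R^k\mathbf p-\mathbf p\big)\,\ee^{-k\beta E(\mathbf p)+\ii kh\theta}=\frac{\ee^{-k\beta m+\ii kh\theta}}{4S_k^2}\,.
\end{align}
At $G=0$ one recovers the spool of \cite{Pannier} in its residue form,
\begin{align}\label{eq:W}
 \ln Z=\W=(-1)^{2h}\sum_{k\ge1}\frac1k\tr\gamma^k\,.
\end{align}

\subsection{Gravity at First Order}
\minisec{Solving the Constraints}
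Take the ADM variables in the gauge $g_{ij}=\ee^{2\psi}\delta_{ij}$, $\pi^i{}_i=0$. The term $\pi^{ij}\dot g_{ij}$ of the action then vanishes. Hence the matter variables stay canonical and $J$ keeps its free form. The constraints are
\begin{align}\label{eq:constraints}
 -\Delta\psi=\kappa\,\mathcal H+2\kappa^2\ee^{-2\psi}\pi^i{}_j\pi^j{}_i\,, && 2\partial_j\pi^j{}_i=-\jmath_i\,,
\end{align}
where, with $\Psi$ rescaled to have canonical brackets,
\begin{align}
 2\mathcal H=\begin{cases}
 \ee^{-2\psi}\Pi^2+(\nabla\phi)^2+\ee^{2\psi}m^2\phi^2\,,&h=0\,,\\
 \Psi^\dagger\big(-\ii\,\ee^{-\psi}\sigma_i\partial_i+m\sigma_3\big)\Psi\,,&h=\frac12\,,\\
 B_iB_i+\ee^{-2\psi}m^{-2}(\partial_1B_2-\partial_2B_1)^2\,,&h=1\,.
 \end{cases}
\end{align}
In each case $\mathcal H=\rho-\psi\tau+O(\psi^2)$. Here $\rho=T^{00}$, $\jmath_i=T^{0i}$ and $\tau=T^{ii}$ are components of the symmetric stress tensor of the free field.

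I impose asymptotically conical boundary conditions, with time normalised to proper time at infinity. The Hamiltonian is then the deficit angle divided by $8\pi G$ \cite{Henneaux,AV}, that is $H=-\kappa^{-1}\int\Delta\psi$. The first constraint gives
\begin{align}
 H=H_0+\int\!\dd^2x\,\big(2\kappa\,\pi^i{}_j\pi^j{}_i-\psi\tau\big)+O(\kappa^2)\,.
\end{align}
To this order $\psi=\kappa\,\mathcal G*\rho$, with $\mathcal G(\mathbf x)=-\frac1{2\pi}\ln(|\mathbf x|/r_0)$. The Fourier components of a symmetric traceless tensor in two dimensions obey $|q_j\pi_{ij}|^2=\frac12\mathbf q^2|\pi_{ij}|^2$. The second constraint therefore gives $\int\pi^i{}_j\pi^j{}_i=\frac12\int\jmath_i\,\mathcal G*\jmath_i$. Thus $H=H_0+V+O(\kappa^2)$ with
\begin{align}\label{eq:V}
 V&=-\frac\kappa2\int\!\dd^2x\,\dd^2y\;\mathcal G(\mathbf x-\mathbf y)\,\mathcal D\big(T(\mathbf x),T(\mathbf y)\big)\,,\\
 \mathcal D(T,T')&=\rho\,\tau'+\tau\rho'-2\jmath_i\jmath_i'\,.
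\end{align}
The length $r_0$ stands for the additive constant in $\psi$ and for the large-distance cutoff in $\int\pi^i{}_j\pi^j{}_i$. Both will drop out of $Z$ separately.

In the quantum theory the vacuum is required to be flat space, so the stress tensor is normal ordered. Normal ordering the whole of $V$, or choosing any other operator ordering, leaves over a constant and a translation-invariant quadratic operator. Of the latter only the part $\int f(\mathbf p)\,b^\dagger_{\mathbf p}b_{\mathbf p}$ contributes to \eqref{eq:Z} at first order, where $f$ depends on the ultraviolet cutoff. Since $\tr(\gamma^kf)=f(0)\tr\gamma^k$, it changes \eqref{eq:W} by $f(0)\,\partial_m\W$. If $m$ denotes the physical rest mass, we may therefore take $V$ to be normal ordered.

\minisec{From the Potential to the Amplitude}
Consider the process $12\to34$ with all momenta counted as incoming, and set
\begin{align}
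 s=-(p_1+p_2)^2\,, && t=-(p_1+p_3)^2\,, && u=-(p_1+p_4)^2\,.
\end{align}
Let $\T_{ab}$ be the form factor of $T^{\mu\nu}$ between the legs $a$ and $b$. It is conserved with respect to $p_a+p_b$ and equals $2p^\mu p^\nu$ in the forward limit. For relativistically normalised states, the kernel of $V$ is $-(2\pi)^2\delta^2(\sum\mathbf p_a)\,\kappa\,Q$, where
\begin{align}\label{eq:Qoff}
 Q=\frac{\mathcal D(\T_{13},\T_{24})}{|\mathbf p_1+\mathbf p_3|^2}+\frac{\mathcal D(\T_{14},\T_{32})}{|\mathbf p_1+\mathbf p_4|^2}+\frac{\mathcal D(\T_{12},\T_{43})}{|\mathbf p_1+\mathbf p_2|^2}\,.
\end{align}
I call the three terms \emph{direct}, \emph{exchange} and \emph{annihilation}. They are related by cyclic permutations of $(2,3,4)$. These are even, so the formula holds for either statistics.

When energy is conserved as well, $Q$ becomes covariant. Let $T$ and $T'$ be conserved with momenta $\pm q$, and choose axes such that $q=|\mathbf q|(v,1,0)$. Then $T^{01}=v\rho$, $T^{11}=v^2\rho$ and $T^{12}=vT^{02}$, and likewise for $T'$. Substitution gives
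\begin{align}
 \mathcal D&=\rho\,T'^{22}+T^{22}\rho'-2T^{02}T'^{02}\,,\\
 \mathcal B(T,T')&\equiv T^{\mu\nu}T'_{\mu\nu}-T^\mu{}_\mu T'^\nu{}_\nu=(1-v^2)\,\mathcal D\,.
\end{align}
Hence $\mathcal D/\mathbf q^2=\mathcal B/q^2$, and $\kappa Q$ is the tree-level amplitude of graviton exchange:
\begin{align}\label{eq:Q}
 Q=\frac{N_t}{t}+\frac{N_u}{u}+\frac{N_s}{s}\,, && N_t=-\mathcal B(\T_{13},\T_{24})\,.
\end{align}
The appendix evaluates the numerators as
\begin{align}\label{eq:N}
 N_t=\begin{cases}
 su+2m^2t\,,&h=0\,,\\
 \frac12(sA_s+uA_u)-\frac38\,tA_t\,,&h=\frac12\,,\\
 A_sA_u\,,&h=1\,,
 \end{cases}
\end{align}
with $N_u$ and $N_s$ obtained by cycling $s\to t\to u\to s$. The $A$'s are products of spinor brackets and satisfy $A_s+A_t+A_u=0$. Their values in the relevant kinematics are given in \eqref{eq:A}.

\section{The Wilson Spool at Two Loops}\label{sec:two}
\subsection{The Partition Function from Pairs of Holonomies}
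\minisec{Wick Contractions}
Expand \eqref{eq:Z} to first order in $V$. Only the terms with two creation and two annihilation operators contribute. Each contraction equals $(-1)^{2h}\sum_{k\ge1}\gamma_\varepsilon^k$, and the two signs cancel. The correction to $\ln Z$ is therefore $\W_2=\sum_{k,l\ge1}w_{kl}$, with
\begin{align}\label{eq:wick}
 w_{kl}=-\frac12\lim_{\varepsilon\to0}\int_0^\beta\!\dd\sigma\;\tr\Big[\big(\gamma_\varepsilon^k\otimes\gamma_\varepsilon^l\big)\,\ee^{\sigma H_0}V\ee^{-\sigma H_0}\Big]\,.
\end{align}
The trace runs over the tensor product of two one-particle spaces, on which $V$ has the kernel \eqref{eq:Qoff}.

At $\varepsilon=0$ the outgoing states are the incoming ones rotated by $k\theta$ and $l\theta$. Both energies are then unchanged, and the $\sigma$-integral gives a factor $\beta$. This suggests
\begin{align}\label{eq:formal}
 w_{kl}=\frac{\kappa\beta}{2}\int\!\frac{\dd^2p_1\,\dd^2p_2}{(2\pi)^2\,4E_1E_2}\;\delta^2\big((R^k-1)\mathbf p_1+(R^l-1)\mathbf p_2\big)\,\ee^{-\beta(kE_1+lE_2)}\,Q\,.
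\end{align}
Since the interaction has infinite range, the limit needs justification.

\minisec{Removing the Regulator}
The kernel of $\gamma_\varepsilon^k$ is a Gaussian average of kernels of the same form as that of $\gamma^k$, in which the momenta are shifted by amounts of order $\sqrt\varepsilon$. The form factors are smooth and polynomially bounded, and the Boltzmann factors are Schwartz functions because $m>0$.

Consider first the direct and exchange terms. Each has the form $\int\dd^2q\,\hat{\mathcal G}(\mathbf q)F_\varepsilon(\mathbf q)$, where $\mathbf q$ is the momentum carried by $\mathcal G$. At $\varepsilon=0$ the delta functions impose
\begin{subequations}
\begin{align}
 \text{direct:}&& (R^k-1)\mathbf p_1&=\mathbf q\,, & (R^l-1)\mathbf p_2&=-\mathbf q\,,\\
 \text{exchange:}&& (R^{k+l}-1)\mathbf p_1&=(R^l-1)\mathbf q\,, & \mathbf p_2&=R^k\mathbf p_1-\mathbf q\,.
\end{align}
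\end{subequations}
As $S_k$, $S_l$ and $S_{k+l}$ are non-zero, $\mathbf p_1$ and $\mathbf p_2$ are invertible linear functions of $\mathbf q$. At $\varepsilon>0$ they acquire the Gaussian shifts. Consequently $F_\varepsilon\to F_0$ in Schwartz space, and the limit can be paired with the tempered distribution $\hat{\mathcal G}$.

At $\mathbf q=0$ all particles are at rest, where $\jmath_i=\tau=0$. Hence $F_0(0)=0$, separately for the $\rho\tau$ and the $\jmath\jmath$ terms. Being smooth and rotation invariant, $F_0$ is $O(\mathbf q^2)$. The pairing is thus the ordinary integral of $F_0/\mathbf q^2$, and the $r_0$-dependent term $\propto\delta^2(\mathbf q)$ drops out.

The annihilation term needs a different argument, because for $k=l$ it is supported entirely at $\mathbf P\equiv\mathbf p_1+\mathbf p_2=0$. Let $T=\T_{12}$ and $T'=\T_{43}$, and let $\omega,\omega'\ge2m$ be the energies of the incoming and outgoing pair. Conservation gives $\jmath_i=T^{ij}P_j/\omega$ and $\rho=T^{ij}P_iP_j/\omega^2$, and similarly for $T'$. So each term of $\mathcal D$ is $O(\mathbf P^2)$, and $r_0$ again drops out. With $\mathbf n=\mathbf P/|\mathbf P|$,
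\begin{align}
 \frac{\mathcal D}{\mathbf P^2}=n_in_j\left(\frac{T^{ij}\tau'}{\omega^2}+\frac{\tau\,T'^{ij}}{\omega'^2}-\frac{2\,T^{ir}T'^{rj}}{\omega\omega'}\right).
\end{align}
This is polynomially bounded and jointly continuous in $\mathbf n$ and the momenta. For $\omega=\omega'$ it equals $N_s/s$, which does not depend on $\mathbf n$. The kernel is therefore continuous at every on-shell point, including those with $\mathbf P=0$, and dominated convergence applies. This establishes \eqref{eq:formal}.

\minisec{The Result}
Introduce $\mathbf q=(R^k-1)\mathbf p_1$ and $z=\mathbf q^2/4$. The change of variables and the delta function produce a factor $1/(16S_k^2S_l^2)$, and $\dd^2q\to4\pi\,\dd z$. After a rotation, the momenta before and after the scattering are
\begin{align}\label{eq:kin}
 \sqrt z\,(a_k,-1)\to\sqrt z\,(a_k,1)\,, && -\sqrt z\,(a_l,-1)\to-\sqrt z\,(a_l,1)\,.
\end{align}
The energies are $E_1=\sqrt{m^2+z/S_k^2}$ and $E_2=\sqrt{m^2+z/S_l^2}$. We arrive at $\ln Z=\W+\W_2+O(G^2)$, with
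\begin{align}\label{eq:main}
 \boxed{\;\W_2=\frac{G\beta}{16}\sum_{k,l\ge1}\frac1{S_k^2S_l^2}\int_0^\infty\!\frac{\dd z}{E_1E_2}\;\ee^{-\beta(kE_1+lE_2)}\left(\frac{N_t}{t}+\frac{N_u}{u}+\frac{N_s}{s}\right).\;}
\end{align}
The numerators are those of \eqref{eq:N}. Using $E_1^2-E_2^2=z(a_k^2-a_l^2)$, the invariants are
\begin{align}\label{eq:stu}
 s=(E_1+E_2)^2-z(a_k-a_l)^2\,, && t=-4z\,, && u=-\frac{z\,(a_k+a_l)^2}{(E_1+E_2)^2}\,s\,.
\end{align}
For the spinning fields one needs in addition $A_u=-A_s-A_t$ and
\begin{subequations}\label{eq:A}
\begin{align}
 A_t&=-4\,(mC_k+\ii E_1S_k)(mC_l+\ii E_2S_l)\,,\\
 A_s&=-2\left[(E_1E_2-m^2)\,C_{k-l}+\ii m(E_2-E_1)\,S_{k-l}+\frac{z}{S_kS_l}\right].
\end{align}
\end{subequations}
The identity $(a_k+a_l)s=2(E_1+E_2)(a_kE_2+a_lE_1)$ simplifies the scalar amplitude to
\begin{align}\label{eq:Q0}
 Q=(a_kE_2+a_lE_1)^2+\frac{4(E_1+E_2)^2}{(a_k+a_l)^2}+\frac{4z^2(a_k+a_l)^2}{(E_1+E_2)^2}+6m^2\,,
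\end{align}
whose first three terms are $su/t$, $st/u$ and $tu/s$.

Equation \eqref{eq:formal} can be read as a figure-eight Wilson network. Two loops with holonomies $\gamma^k$ and $\gamma^l$ meet in the Poincar\'e intertwiner $(2\pi)^3\delta^3(\sum p_a)\,\kappa Q$. The energy-conserving factor $2\pi\delta(0)$ is replaced by the length $\beta$ of the axis.

\minisec{Convergence}
In the physical region $t,u\le0$ and $s-4m^2=|t|+|u|$. The appendix shows that $|A_s|=|t|+|u|$ and $|A_t|,|A_u|\le s$. For all three helicities \eqref{eq:N} then gives $|N_t|,|N_u|\le s(|t|+|u|)$ and $|N_s|\le s^2$. Together with \eqref{eq:Q0} and $a_k+a_l=S_{k+l}/(S_kS_l)$, this implies
\begin{align}
 |Q|\le3s+\frac{su}{t}+\frac{st}{u}\le\frac{8(E_1+E_2)^2}{S_k^2S_l^2S_{k+l}^2}\,.
\end{align}
In terms of the variable $Y=kE_1+lE_2$,
\begin{align}\label{eq:Y}
 w_{kl}=\frac{G\beta}{8}\int_{(k+l)m}^\infty\!\dd Y\;\frac{\ee^{-\beta Y}\,Q}{kS_l^2E_2+lS_k^2E_1}\,.
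\end{align}
The denominator is at least $S_k^2S_l^2(E_1+E_2)$, and $E_1+E_2\le Y$. Hence
\begin{align}\label{eq:bound}
 |w_{kl}|\le\frac G\beta\;\frac{1+(k+l)\beta m}{S_k^4S_l^4S_{k+l}^2}\;\ee^{-(k+l)\beta m}\,.
\end{align}
By the assumption on $\theta$, the sum \eqref{eq:main} converges absolutely for every $\beta m>0$.

At low temperature $w_{11}$ dominates, and its integral is governed by the endpoint $z=0$:
\begin{align}
 \W_2\sim\frac{Gm\,\ee^{-2\beta m+2\ii h\theta}}{\sin^2(\theta/2)\,\sin^2\theta}\times
 \begin{cases}
 1-\frac18\sin^2\theta\,,&h=0\,,\\
 \cos\theta-\frac\ii2\sin\theta\,,&h=\frac12\,,\\
 1-\ii\sin\theta\cos\theta-\frac54\sin^2\theta\,,&h=1\,.
 \end{cases}
\end{align}

\minisec{Comparison with Conical Scattering}
The following check is independent of the derivation above. For $k=l=1$ the pair has zero total momentum, energy $M=2E_1$ and scattering angle $\theta$. The direct part of \eqref{eq:Y} becomes
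\begin{align}\label{eq:check}
 \frac{G\beta}{8S_1^2}\int_{2m}^\infty\!\dd M\,\ee^{-\beta M}\,\frac{N_t}{Mt}\,, && \frac{N_t}{Mt}=Ma_1^2+4\ii hm\,a_1+O(\theta^0)\,.
\end{align}
The singular terms should be determined by high partial waves, which describe motion on a cone \cite{tHooft,DJ}. For orbital angular momentum $L$ the phase shift is\footnote{For $h=0$ this is the familiar conical phase shift. For $h\neq0$ it follows from the flat limit of the Virasoro double-twist spectrum \cite{Kusuki,CGMP}. At large central charge $c$, the number of levels below chiral weight $w$ is $\frac c{12}[2\alpha(w_1)-\alpha(w)-1]$, where $\alpha(w)=\sqrt{1-24w/c}$ and $w_1$ is the weight of one particle. For $L>0$, lowering $w$ by $(L+2h)/2$ and $w_1$ by $h/2$ reduces this number by $\nu_L/2$.}
\begin{align}
 \delta_L=-\frac\pi2\big(\nu_L-|L|\big)\,, && \nu_L=\left|\frac{L+2h}{1-4GM}-\frac{2h}{1-4Gm}\right|.
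\end{align}
The Beth-Uhlenbeck formula weights $\sum_L\ee^{\ii(L+2h)\theta}\delta_L/\pi$ with $\beta\,\dd M\,\ee^{-\beta M}$. There is also a factor $\frac12$ for identical particles and a factor $1/(4S_1^2)$ for the centre of mass. Using the Abel sums $\sum|L|\ee^{\ii L\theta}=-1/(2S_1^2)$ and $\sum\operatorname{sgn}(L)\,\ee^{\ii L\theta}=\ii a_1$, one finds at order $G$
\begin{align}
 \sum_{L\ne0}\ee^{\ii(L+2h)\theta}\,\frac{\delta_L}{\pi}
 &=G\,\ee^{2\ii h\theta}\left[\frac M{S_1^2}-4\ii h(M-m)a_1\right]\nonumber\\
 &=G\big[Ma_1^2+4\ii hm\,a_1+O(\theta^0)\big]\,.
\end{align}
This agrees with \eqref{eq:check}, including the normalisation and the dependence on spin.

\subsection{Fluctuations of the Determinant and the Off-Shell Conjecture}
\minisec{Mean and Variance}
For $n$ identical fields the partition function is $\br{Z_{\rm M}^n}_{\rm grav}$, so that
\begin{align}
 \ln Z=n\,\br{\ln Z_{\rm M}}_{\rm grav}+\frac{n^2}2\operatorname{Var}(\ln Z_{\rm M})+O(G^2)\,.
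\end{align}
The direct term contains two sums over species and is proportional to $n^2$. The other two terms are proportional to $n$. Hence $\br{\ln Z_{\rm M}}_{\rm grav}-\W$ is given by \eqref{eq:main} with only $N_u/u+N_s/s$ retained. This is the correction to the expectation value of the spool asked for in \cite{Pannier}. The variance is twice \eqref{eq:main} with only $N_t/t$ retained.

Now take two scalar fields with masses $m_1$ and $m_2$. The covariance $\mathcal C(m_1,m_2)$ of $\ln Z_{m_1}$ and $\ln Z_{m_2}$ is the direct term between the two species. It consists of a single graviton exchanged between their one-loop stress tensors, and so involves no ultraviolet subtraction beyond that of the vacuum energy.

We may also allow for a non-minimal coupling $\xi R\phi^2$. It enters this exchange only through the improvement term of the stress tensor. With $\zeta=1-4\xi$, the form factor \eqref{eq:Tscalar} of the first particle in the frame \eqref{eq:kin} has
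\begin{align}
 \rho=2(E_1^2-\zeta z)\,, && \jmath_1=2\sqrt z\,a_kE_1\,, && \jmath_2=0\,, && \tau=2z(a_k^2+\zeta)\,.
\end{align}
That of the second follows from $E_1\to E_2$ and $a_k\to-a_l$, where each energy now contains its own mass. Evaluating $\mathcal D/(4z)$ gives $\mathcal C=\sum_{k,l}\mathcal C_{kl}$, with
\begin{align}\label{eq:cov}
 \mathcal C_{kl}=\frac{G\beta}4\int\limits_{km_1+lm_2}^\infty\!\!\dd Y\,\ee^{-\beta Y}\,
 \frac{(a_kE_2+a_lE_1)^2+\zeta(m_1^2+m_2^2)+2\zeta(1-\zeta)z}{kS_l^2E_2+lS_k^2E_1}\,.
\end{align}

\minisec{What a Spool Would Predict}
Suppose that inside expectation values $\ln Z_m[A]$ can be replaced by $\Phi_m(X_1,\dots,X_r)$. Here $\Phi_m$ is smooth and the $X_a[A]$ are finitely many functionals that do not depend on $m$. A class function of one holonomy is the case $r=2$, with $X_a$ its translation length and rotation angle. This covers the spool of \cite{Pannier} as a gauge-invariant operator. Any finite collection of holonomies is covered as well.

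Let $G\,\Sigma_{ab}$ be the leading covariance of the $X_a$ in pure gravity. Then at order $G$
\begin{align}
 \mathcal C(m_1,m_2)=G\sum_{a,b=1}^r\Sigma_{ab}\;\partial_a\Phi_{m_1}\,\partial_b\Phi_{m_2}\,.
\end{align}
Whatever $\Sigma$ may be, every matrix obtained by evaluating $\mathcal C$ on two finite lists of masses has rank at most $r$. I now show that the ranks of such matrices formed from \eqref{eq:cov} are unbounded.

\minisec{The Covariance Has Infinite Rank}
Set $m_1=\mu y_1$ and $m_2=\mu y_2$, and let $\mu\to\infty$. The integral in \eqref{eq:cov} localises at its endpoint, so that
\begin{align}\label{eq:limit}
 \frac{\ee^{\beta\mu(ky_1+ly_2)}}{\mu}\,\mathcal C_{kl}\;\longrightarrow\;\frac G4\,\frac{(a_ky_2+a_ly_1)^2+\zeta(y_1^2+y_2^2)}{kS_l^2y_2+lS_k^2y_1}\,.
\end{align}
An estimate like \eqref{eq:bound} shows that the sum over $k$ and $l$ is dominated by the term with the smallest value of $ky_1+ly_2$. Rescaling rows and columns does not change the rank of a matrix, and taking a limit cannot increase it.

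By polynomial division, the right-hand side of \eqref{eq:limit} is a linear form in $y_1,y_2$, which has rank at most two, plus a constant times
\begin{align}
 \frac{y_1^2}{kS_l^2y_2+lS_k^2y_1}\,.
\end{align}
For distinct positive values of $y_1$ and of $y_2$, this kernel is a rescaled Cauchy matrix, which is invertible in every size. The constant is non-zero unless the numerator of \eqref{eq:limit} vanishes on the zero line of the denominator. It remains to exclude that possibility.

If $\zeta\ne0$, which includes minimal coupling, use the dominant term $k=l=1$. On the line $y_2=-y_1$ its numerator is $2\zeta y_1^2\neq0$.

If $\zeta=0$, then exactly
\begin{align}
 \mathcal C_{11}=\frac{Ga_1^2}{4S_1^2}\Big(m_1+m_2+\frac1\beta\Big)\ee^{-\beta(m_1+m_2)}\,.
\end{align}
This has rank two and may be subtracted. Choosing all values of $y_1$ larger than all values of $y_2$, the remainder is dominated by $(k,l)=(1,2)$. Its numerator vanishes on the line $S_2^2y_2+2S_1^2y_1=0$ only if $2a_1S_1^2=a_2S_2^2$. This condition reads $\sin\theta=\sin\theta\cos\theta$, which is excluded by the assumption on $\theta$.

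Thus $\mathcal C$ has infinite rank for every $\xi$, every $\beta$ and every admissible $\theta$. No function of finitely many holonomies reproduces the scalar determinant at order $G$, and in particular \eqref{eq:conj} fails for the flat-space spool.

\section{Discussion}\label{sec:disc}
This paper has extended the flat-space spool by one loop order. The correction is still built from the background holonomy and the one-particle representation, but it needs the four-particle amplitude as a further input. The obstruction to \eqref{eq:conj} has a simple origin. The one-loop stress tensor is spread around the axis over a distance that depends on the mass, so fields of different masses probe different modes of the metric. A finite set of holonomies cannot keep track of all of them.

The derivation is one of canonical perturbation theory, with the trace defined by \eqref{eq:Z}. I have not evaluated a Chern-Simons path integral. The fall-off conditions exclude the BMS boundary gravitons, whose one-loop determinant \cite{BGMO} is therefore absent from $Z$, and I have not computed their possible contribution to $\br{\ln Z_{\rm M}}_{\rm grav}$.

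At order $G$ the answer also depends on the normalisation of time at infinity. The Bondi mass aspect of a cone is $-(1-4GH)^2$, so the generator of Bondi time is $H-2GH^2$ up to a constant. Using it in \eqref{eq:Z} adds
\begin{align}
 2G\beta\left[\partial_\beta^2\W+(\partial_\beta\W)^2\right]
\end{align}
to $\W_2$. Such choices do not affect the rank argument. A change of boundary conditions alters the graviton propagator by solutions of the linearised Einstein equations, which are diffeomorphisms and variations of $\beta$ and $\theta$. The former decouple from the conserved, rapidly decaying one-loop stress tensor. The latter change $\mathcal C$ by a kernel of rank at most two.

The one-loop spool is available for any real helicity, whereas \eqref{eq:main} has been derived for $|h|\in\{0,\frac12,1\}$. For anyons and higher spins one first has to specify a consistent coupling to gravity. Equation \eqref{eq:check} suggests the form that the universal part of the answer will take.

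Finally, nothing has been shown here about non-vanishing cosmological constant. The rank criterion, however, needs only the exchange of one graviton between two one-loop stress tensors. Applied to thermal AdS$_3$, it would test \eqref{eq:conj} without reference to a renormalisation scheme and could be compared with the proposal of \cite{BFK2}.

\appendix
\section{More on the Exchange Amplitudes}
This appendix derives \eqref{eq:N}, \eqref{eq:A} and the bounds on the $A$'s. Spinor methods of this kind are standard in three dimensions; see, for example, \cite{Moynihan}. Below $q=p_1+p_3$, $K=p_1-p_3$ and $K'=p_2-p_4$. Then $q^2=-t$, $K^2=K'^2=t-4m^2$ and $K\cdot K'=u-s$.

\minisec{The Scalar}
The form factor is
\begin{align}\label{eq:Tscalar}
 \T_{13}^{\mu\nu}=\tfrac12K^\mu K^\nu+\tfrac\zeta2\big(q^2\eta^{\mu\nu}-q^\mu q^\nu\big)\,,
\end{align}
with $\zeta=1$ for minimal coupling. Since $K$ and $K'$ are orthogonal to $q$, at $\zeta=1$
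\begin{align}
 \mathcal B=\tfrac14\big[(u-s)^2-(s+u)^2\big]+\tfrac12t(t-4m^2)-\tfrac12t^2=-su-2m^2t\,.
\end{align}

\minisec{Spinors}
For $\mathbf p=p(\cos\varphi,\sin\varphi)$, with $p$ of either sign, the positive-energy solution of the Dirac equation is
\begin{align}
 \chi(p,\varphi)=\Big(\sqrt{E+m}\;\ee^{-\ii\varphi/2},\ \frac{p\,\ee^{\ii\varphi/2}}{\sqrt{E+m}}\Big)^{\!\top}.
\end{align}
A rotation of the state shifts $\varphi$. Assign $\lambda=\chi$ to an incoming leg and $\lambda=\sigma_1\chi^*$ to an outgoing one. For two spinors $a$ and $b$ define
\begin{align}
 \br{ab}=a_1b_2-a_2b_1\,, && (ab)^\mu=\big(a_1b_2+a_2b_1,\ a_1b_1+a_2b_2,\ \ii(a_1b_1-a_2b_2)\big)\,.
\end{align}
Multiplying out gives the Fierz identity
\begin{align}\label{eq:fierz}
 (ab)\cdot(cd)=\br{ac}\br{bd}+\br{ad}\br{bc}\,.
\end{align}
One has $(\chi\,\sigma_1\chi^*)^\mu=2p^\mu$ and $\br{\chi\,\sigma_1\chi^*}=2m$. Hence the Dirac equation reads $p_a\cdot(\lambda_ac)=-m\br{\lambda_ac}$ for every leg $a$ and any spinor $c$. Writing $a$ for $\lambda_a$, set
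\begin{align}
 A_s=\br{12}\br{34}\,, && A_t=\br{13}\br{42}\,, && A_u=\br{14}\br{23}\,.
\end{align}
These sum to zero by the Schouten identity.

\minisec{The Fermion}
The stress tensor $-\frac\ii2\Psi^\dagger\sigma^{(\mu}\partial^{\nu)}\Psi$, with $\sigma^\mu=(1,\sigma_1,\sigma_2)$, has the form factor
\begin{align}
 \T_{13}^{\mu\nu}=\tfrac14\big(K^\mu U^\nu+U^\mu K^\nu\big)\,, && U=(13)\,.
\end{align}
With $U'=(24)$ it follows that
\begin{align}
 \mathcal B=\tfrac18\big[(K\cdot K')(U\cdot U')+(K\cdot U')(U\cdot K')\big]-\tfrac14(K\cdot U)(K'\cdot U')\,.
\end{align}
The Fierz identity gives $U\cdot U'=A_s-A_u$. The Dirac equation gives $K\cdot U=-2m\br{13}$ and the Gordon identity $\epsilon^{\mu\nu\rho}K_\nu U_\rho=\pm\ii\br{13}\,q^\mu$, whose sign depends only on the orientation. Contracting the latter with its primed counterpart yields
\begin{align}
 (K\cdot U')(U\cdot K')=(K\cdot K')(U\cdot U')+tA_t\,.
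\end{align}
Using $4m^2=s+t+u$,
\begin{align}
 \mathcal B=\tfrac14(u-s)(A_s-A_u)+\tfrac18tA_t+m^2A_t=-\tfrac12(sA_s+uA_u)+\tfrac38tA_t\,.
\end{align}

\minisec{The Vector}
The polarisations are $e_a=\frac12(aa)$, so that $e_a\cdot e_b=\frac12\br{ab}^2$. The stress tensor $B^\mu B^\nu-\frac12\eta^{\mu\nu}B^2$ has the correctly normalised form factor
\begin{align}
 \T_{13}^{\mu\nu}=e_1^\mu e_3^\nu+e_3^\mu e_1^\nu-\eta^{\mu\nu}\,e_1\cdot e_3\,.
\end{align}
Therefore
\begin{align}
 \mathcal B&=2\big[(e_1\cdot e_2)(e_3\cdot e_4)+(e_1\cdot e_4)(e_2\cdot e_3)-(e_1\cdot e_3)(e_2\cdot e_4)\big]\nonumber\\
 &=\tfrac12\big(A_s^2+A_u^2-A_t^2\big)=-A_sA_u\,.
\end{align}

\minisec{Evaluation on the Holonomy}
In the frame \eqref{eq:kin} the incoming spinors are
\begin{align}
 \lambda_1=\chi\big(\sqrt z/S_k,\,-k\theta/2\big)\,, && \lambda_2=\chi\big(-\sqrt z/S_l,\,-l\theta/2\big)\,.
\end{align}
The outgoing states have the opposite angles. Their wave functions $\chi$ are thus the complex conjugates of the incoming ones, which means $\lambda_3=\sigma_1\lambda_1$ and $\lambda_4=\sigma_1\lambda_2$. It follows that
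\begin{align}
 \br{13}=2(mC_k+\ii E_1S_k)\,, && \br{24}=2(mC_l+\ii E_2S_l)\,, && \br{34}=-\br{12}\,.
\end{align}
Multiplying out $A_t=-\br{13}\br{24}$ and $A_s=-\br{12}^2$ gives \eqref{eq:A}. Finally, the explicit spinors obey $|\br{ab}|^2=|4m^2+(p_a+p_b)^2|$. Hence $|A_s|=s-4m^2$, $|A_t|=4m^2-t\le s$ and $|A_u|=4m^2-u\le s$.

\end{document}
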